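# Logspace-Recursion on Minor-Closed Graph Classes: A Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic $\mathsf{LREC}_=$ of Grohe, Grußien, Hernich and Laubner adds to first-order logic with counting a recursion operator that can be evaluated in logarithmic space. It is known to capture $\mathsf{LOGSPACE}$ on trees, on interval graphs and on chordal claw-free graphs. We determine all minor-closed graph classes on which it captures $\mathsf{LOGSPACE}$: they are precisely the classes of bounded treewidth. For these classes, we define a canonisation in the logic. For the converse, we construct cubic planar graphs on which every formula obeys a locality principle. It follows that neither planarity nor directed reachability is definable in $\mathsf{LREC}_=$. All results are unconditional. They answer questions that were raised when the logic was introduced.

## I. Introduction

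Descriptive complexity theory asks for logics that express exactly the properties in a given complexity class. On ordered structures, such logics are known for $\mathsf{PTIME}$ and $\mathsf{LOGSPACE}$. Without an order, progress has mostly been made one graph class at a time. For polynomial time, this programme led from trees, through bounded treewidth and planar graphs, to Grohe's theorem that fixed-point logic with counting captures $\mathsf{PTIME}$ on every class with an excluded minor [11].

For logarithmic space, even the first step needed a new logic, since transitive closure logic with counting cannot define tree isomorphism [10]. Grohe, Grußien, Hernich and Laubner [12] introduced $\mathsf{LREC}_=$ and proved that it captures $\mathsf{LOGSPACE}$ on trees and on interval graphs. Grußien [14] added the chordal claw-free graphs. The authors of [12] asked whether their results extend to graphs of bounded treewidth and to planar graphs. Both classes can be canonised in logarithmic space [9], [6], but the algorithms use the order in which the input is presented. They also asked whether directed reachability is definable in the logic.

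Two limitations of $\mathsf{LREC}_=$ have been established since. Dawar and Ferreira Santos [7] showed that it does not contain least fixed-point logic. Van Bergerem, Grohe, Kiefer and Oeljeklaus [2] translated its formulae into counting logic with boundedly many variables and logarithmic quantifier depth. Through this translation, definable canonisations yield logarithmic bounds on the number of iterations of the Weisfeiler–Leman algorithm. The translation cannot settle the questions above, because logarithmic depth suffices both to express reachability and to identify every planar graph [13].

*Our results:* We answer all three questions. The answers to the first two combine into a classification.

**Theorem I.1.** *Let $\mathcal C$ be a class of graphs that is closed under minors or, more generally, under topological minors. Then $\mathsf{LREC}_=$ captures $\mathsf{LOGSPACE}$ on $\mathcal C$ if and only if $\mathcal C$ has bounded treewidth.*

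The positive direction follows from a definable canonisation.

**Theorem I.2.** *For every $k$, the graphs of treewidth at most $k$ admit $\mathsf{LREC}_=$-definable canonisation.*

The negative direction is the second item of the next theorem.

**Theorem I.3.**

1. *No $\mathsf{LREC}_=$-sentence defines planarity, even among cubic graphs.*
2. *$\mathsf{LREC}_=$ does not capture $\mathsf{LOGSPACE}$ on the planar graphs of maximum degree $3$.*
3. *No $\mathsf{LREC}_=$-formula defines distances in cubic planar graphs.*
4. *No $\mathsf{LREC}_=$-formula defines reachability in directed graphs, even in acyclic ones.*

Thus the logspace analogue of Grohe's theorem fails for $\mathsf{LREC}_=$ as soon as the treewidth is unbounded. Moreover, the simulation in [2] has no converse, and the route taken there for interval graphs is not available for planar graphs.

For Theorem I.2, we build a decomposition that involves choices, and we pay for each choice by a decrease in size. This kind of accounting goes back to Lindell [17] and to Elberfeld and Schweitzer [9]. Our rule for making the choices rests on important separators [19], [4] and is invariant under isomorphisms. Large boundaries are split by a method of Lokshtanov et al. [18], and the balancing step is the usual one with two types of subproblems, as in [2]. We then show that the logic, which charges for in-degrees, can also carry out recursions that are bounded in terms of out-degrees.

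For Theorem I.3, we use rings whose elements are themselves rings, nested to a depth that exceeds the resources of the formula. Each ring has mirror symmetries that do not extend to the whole graph. A group of pebbles that travels through these rings loses its orientation, and in a symmetric reachability relation this allows it to be moved almost anywhere. The argument has three ancestors: the induction on pebbles of Cook and Rackoff [5], the zigzag paths used against symmetric Datalog by Egri, Larose and Tesson [8], and the scarcity of open subgroups in groups that act on trees with primitive local action [3]. Unlike the first two, it has to cope with counting, negation and nested recursion.

## II. Preliminaries

Logarithms are to base $2$.

### A. Graphs

Graphs are finite, simple and undirected unless stated otherwise, and $n$ denotes the order of the input graph $G$. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]:=X\cup N(X)$.

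A *separation* is a pair $(L,R)$ of sets that cover all vertices and have no edge between $L\setminus R$ and $R\setminus L$. Its *separator* is $L\cap R$, and its *order* is $|L\cap R|$. The orders of $(L\cap L',R\cup R')$ and $(L\cup L',R\cap R')$ add up to the sum of the orders of $(L,R)$ and $(L',R')$. Hence, among the separations of minimum order with $A\subseteq L$ and $A'\subseteq R$, there is a unique *leftmost* one. Its set $L\setminus R$ consists of the vertices that can be reached from $A$ without meeting the separator.

We use three standard facts.

- **(G1)** In a graph of treewidth at most $k$, every vertex set $S$ admits a separation $(L,R)$ of order at most $k+1$ with $|S\setminus L|,|S\setminus R|\le 2|S|/3$ [21].
- **(G2)** Fix a vertex $v$, a set $Z$ and a number $r$. Among the connected sets $Y$ with $v\in Y$, $Y\cap Z=\varnothing$ and $|N(Y)|\le r$, at most $4^r$ are inclusionwise maximal. Indeed, their neighbourhoods are important separators between $v$ and a new vertex joined to $Z$ [19], [4].
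- **(G3)** Every planar graph is a minor of every graph of sufficiently large treewidth [22].

### B. Logics

We use the definition of $\mathsf{LREC}_=$ from [12]. First-order logic with counting has *domain variables*, *number variables* ranging over $[0,n]$, and a quantifier that counts tuples. Tuples of numbers represent integers in base $n+1$. The logic $\mathsf{LREC}_=$ adds formulae
$$[\mathsf{lrec}_{\bar u,\bar v,\bar p}\ \varphi_=,\varphi_E,\varphi_C](\bar w,\bar r).$$
Here $\bar u,\bar v,\bar w$ are compatible tuples that may contain variables of both sorts, and $\bar p,\bar r$ are tuples of number variables. The three subformulae may have further free variables, called *parameters*. (The version in [2] has only domain variables in $\bar u$, so our lower bounds apply to it as well.)

The semantics is as follows. Let $\sim$ be the equivalence relation generated by $\varphi_=(\bar u,\bar v)$ on the values of $\bar u$. Form a directed graph on the $\sim$-classes, with an edge $\alpha\to\beta$ if some representatives satisfy $\varphi_E(\bar u,\bar v)$. Let $C(\alpha)$ be the set of integers $\bar p$ for which some representative of $\alpha$ satisfies $\varphi_C(\bar u,\bar p)$. Define $X$ by
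$$(\alpha,\ell)\in X\iff \ell>0\ \text{ and }\ \Bigl|\Bigl\{\beta:\alpha\to\beta,\ \Bigl(\beta,\Bigl\lfloor\tfrac{\ell-1}{\deg^-(\beta)}\Bigr\rfloor\Bigr)\in X\Bigr\}\Bigr|\in C(\alpha).$$
The formula holds if $([\bar w],\ell)\in X$, where $\ell$ is the integer represented by $\bar r$. We call $\ell$ the *resource*.

From now on, *definable* means definable in $\mathsf{LREC}_=$. We need the following results from [12].

- **(L1)** Every formula can be evaluated in logarithmic space.
- **(L2)** Undirected reachability and deterministic reachability are definable. By Immerman's theorem [15], so is the result of every logspace computation on a structure that is defined over the ordered number sort.
- **(L3)** The logic is closed under transductions. That is, suppose a structure is defined, possibly with parameters, on tuples of vertices and numbers modulo a definable equivalence relation. Then formulae about it can be translated into formulae about the input.

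The logic *captures* $\mathsf{LOGSPACE}$ on $\mathcal C$ if every isomorphism-invariant logspace property agrees on $\mathcal C$ with some sentence. A *definable canonisation* of $\mathcal C$ is a formula that defines, in every $G\in\mathcal C$, an isomorphic copy of $G$ on $\{1,\dots,n\}$. By (L2), a definable canonisation implies capturing.

## III. The Balanced Decompositions

Throughout this section, $G$ has treewidth at most $k$, and "bounded" means bounded in terms of $k$. Put
$$r_0:=6k+12,\qquad p:=r_04^{r_0},\qquad K:=r_0(p^2+1).$$

A *state* is a non-empty connected set $C$ with $|N(C)|\le K$. Let $C$ be a state, $S:=N(C)$ and $r:=|S|$. Consider the non-empty connected proper subsets $Y\subset C$ with $|N(Y)|\le r$. Those of maximum cardinality are the *beads* of $C$. We assign to $C$ one or more subsets, its *options*.

1. Suppose $r>r_0$. Consider all $A\subseteq S$ with $|A|,|S\setminus A|\ge k+2$ for which $G[N[C]]$ has a separation $(L,R)$ of order at most $k+1$ with $A\subseteq L$ and $S\setminus A\subseteq R$. For each such $A$, let $(L_A,R_A)$ be the leftmost one of minimum order. The only option is $C\cap\bigcup_A(L_A\cap R_A)$.
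2. Suppose $r\le r_0$ and there are between $1$ and $p^2$ beads. The only option is the union of the sets $C\cap N(Y)$ over all beads $Y$.
3. Suppose $r\le r_0$ and there are more than $p^2$ beads. Every bead $Y$ yields the option $C\cap N(Y)$.
4. Suppose $r\le r_0$ and there is no bead. Every one-element subset of $C$ is an option.

We call $C$ *open* in Case 3, and in Case 4 if $|C|\ge2$. We then let $m(C)\ge2$ be the number of beads or $|C|$, respectively. Every other state is *determined* and has a unique option $B(C)$.

**Lemma III.1.** *Every option $B$ of a state $C$ is non-empty and has bounded size, and every component of $C\setminus B$ is a state.*

*Proof.* In Cases 2–4, the set $B$ is non-empty because $C$ is connected, and $|S|+|B|\le K$.

In Case 1, the size of $B$ is at most $2^K(k+1)$. By (G1) and $r>6k+12$, there is at least one set $A$ as required. Both $A$ and $S\setminus A$ have a vertex outside the separator, and these two vertices are joined by a path through $C$. Hence $B\neq\varnothing$.

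Let $P\subseteq C$. Since $P\cap S=\varnothing$, the separation $(L_A\cup N[P],R_A\setminus P)$ of $G[N[C]]$ still has $A$ on the left and $S\setminus A$ on the right. Its order is therefore at least that of $(L_A,R_A)$. Consequently, $(L_A\cap N[P],R_A\cup(N[C]\setminus P))$ has order at most $|N(P)|$. Its separator contains $N(P\setminus R_A)$, so $|N(P\setminus R_A)|\le|N(P)|$. By symmetry, $|N(P\setminus L_A)|\le|N(P)|$.

Now start with $C$ and, for one $A$ after the other, replace every current set $P$ by $P\setminus R_A$ and $P\setminus L_A$. We end with a partition of $C\setminus B$ into unions of components, each union having at most $r$ neighbours. So every component has at most $r$ neighbours. ∎

The next lemma bounds the total cost of the choices.

**Lemma III.2.** *If $C_1\supsetneq C_2\supsetneq\dots\supsetneq C_\ell$ are open states, then $\prod_i m(C_i)\le n^{2(r_0+1)}$.*

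*Proof.* Consider a state $C$ in Case 3 whose beads have size $w$. The neighbourhood of a bead $Y$ meets $C$ and has at most $r$ elements, so it misses some $s\in S$. Thus $Y$ avoids $Z_s:=(V(G)\setminus C)\cup N(\{s\})$. Every set that avoids $Z_s$ is a proper subset of $C$. Hence $Y$ is maximal among the connected sets that avoid $Z_s$ and have at most $r$ neighbours.

By (G2), every vertex lies in at most $r4^r\le p$ beads. So $m(C)\,w\le p|C|$, and $m(C)>p^2$ gives $\sqrt{m(C)}\le|C|/w$.

Fix $r\le r_0$ and consider only those $C_i$ with $|N(C_i)|=r$. Each but the last of them falls under Case 3, and its successor has size at most that of its beads. The last one satisfies $\sqrt{m(C_i)}\le|C_i|$. The product of the numbers $\sqrt{m(C_i)}$ therefore telescopes to at most $n$. Multiplying over $r$ proves the lemma. ∎

Sequences of determined states can be long, so we shorten them. A state $Z$ is *below* $Y$ if there is a sequence $Y=Y_0,\dots,Y_\ell=Z$ in which, for all $i<\ell$, the state $Y_i$ is determined and $Y_{i+1}$ is a component of $Y_i\setminus B(Y_i)$. The states below $Y$ form a tree under inclusion.

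A *region* is one of the following:

- a state $Y$, with vertex set $Y$ and *weight* $|Y|$;
- a pair $(Y,Z)$ with $Z\ne Y$ below $Y$, with vertex set $Y\setminus N[Z]$ and weight $|Y|-|Z|$.

The vertex set of a region has at most $2K$ neighbours. A *split* of a region $R$ removes a set of vertices and leaves *subregions*, as follows.

- If $R$ is an open state, there is one split for every option $B$. It removes $B$, and the subregions are the components of $R\setminus B$.
- If $R=Y$ is a determined state, let $T$ be the smallest determined state below $Y$ with $|T|>|Y|/2$. The split removes the vertices of $R$ in $N(T)\cup B(T)$. The subregions are the components of $T\setminus B(T)$ and, if $T\ne Y$, the pair $(Y,T)$.
- If $R=(Y,Z)$, let $T$ be the last state on the sequence from $Y$ to $Z$ with $|Y|-|T|\le(|Y|-|Z|)/2$, and let $T'$ be the next one. Proceed as in the previous case, but replace the subregion $T'$ by $(T',Z)$, or omit it if $T'=Z$.

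In each case, the removed set has bounded size, and the subregions partition the rest of $R$ into mutually non-adjacent sets. In the last case, this uses $N[Z]\subseteq N[T']\subseteq N[T]$. The weights of the subregions add up to at most the weight of $R$.

**Lemma III.3.** *Every sequence of regions in which each is a subregion of its predecessor has length $O(\log n)$. The open states in it form a strictly decreasing chain.*

*Proof.* All states that occur after an open state $Y$, alone or in a pair, are proper subsets of $Y$. This is the second assertion. By Lemma III.2, the sequence contains $O(\log n)$ open states.

Weights never increase. A determined state is followed by an open state or by a region of at most half its weight. A pair is followed by a state or by a region of at most half its weight. So within any three steps, we meet an open state or halve the weight. ∎

We collect all splits in a labelled DAG $\mathcal D(G)$. It has two main kinds of nodes.

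- A *choice node* $(R,\bar s,I)$ consists of a region $R$, an enumeration $\bar s$ of $N(R)$, and a set $I$ of positions from a fixed bounded range. Its label is $I$.
- A *bag node* $(R,\bar s,\bar b)$ has, in place of $I$, an enumeration $\bar b$ of the set removed by a split of $R$. Its label records $|\bar s|$ and the ordered graph induced on $\bar s\bar b$.

A choice node has an edge to every bag node with the same $R$ and $\bar s$. A bag node has one *successor* $(R',\bar s',I)$ for each subregion $R'$. Here $\bar s'$ is the subsequence of $\bar s\bar b$ formed by $N(R')$, and $I$ is the set of its positions. The root is an additional bag node of weight $n$, with empty tuples, whose subregions are the components of $G$.

A bag node $a$ of weight $w$ is connected to its successors through *auxiliary nodes* $a_i,a_i^*$ for $0\le i\le\log w$, which carry a special label. The edges are $a\to a_0$, $a_i\to a_{i+1}$ and $a_i\to a_i^*$, together with edges from $a_i^*$ to the successors of weight in $(w/2^{i+1},w/2^i]$.

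Call a family of DAGs, one for each input graph, *narrow* if $\prod_{i<\ell}2\deg^+(v_i)$ is polynomially bounded in $n$ for all paths $v_0,\dots,v_\ell$.

**Lemma III.4.** *The DAGs $\mathcal D(G)$ are narrow.*

*Proof.* The node $a_i^*$ has out-degree less than $2^{i+1}$. So the passage from a bag node of weight $w$ through $a_i^*$ to a successor of weight $w'$ contributes a factor of at most $2^{3i+5}\le32(w/w')^3$. An incomplete passage at either end of a path contributes at most $32n^3$. A choice node contributes $O(m(R))$ if $R$ is open, and $O(1)$ otherwise.

The weight ratios telescope. The constant factors multiply to a polynomial by Lemma III.3, and so do the numbers $m(R)$ by Lemma III.2. ∎

## IV. From Decompositions to $\mathsf{LREC}_=$

**Lemma IV.1.** *The labelled DAG $\mathcal D(G)$ is definable by a transduction.*

*Proof.* A state $C$ is specified by the at most $K$ vertices of $N(C)$ and one vertex of $C$. Membership in states, equality of states and their cardinalities are definable with undirected reachability and counting. Beads are states, and the separations $(L_A,R_A)$ are specified by $A$ and at most $k+1$ further vertices. So options are definable.

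A state $Z$ is below $Y$ if and only if, for some $x\in Z$, we reach $Z$ from $Y$ by repeatedly passing from a determined state $C$ to the component of $C\setminus B(C)$ that contains $x$. This is deterministic reachability. All remaining parts of the construction only involve boundedly many states, vertices and numbers. ∎

Given a DAG with sets $C(v)$ of integers, define $\operatorname{val}(v)\in\{0,1\}$ recursively: it is $1$ if the number of out-neighbours of $v$ with value $1$ lies in $C(v)$. Call a family of DAGs *tame* if $\prod_{i\ge1}2\deg^-(v_i)$ is polynomially bounded for all paths $v_0,\dots,v_\ell$.

On tame DAGs, a single $\mathsf{lrec}$-operator defines $\operatorname{val}$. Indeed, $\ell\ge2\delta\ell'$ implies $\lfloor(\ell-1)/\delta\rfloor\ge\ell'$ for positive integers, so a polynomial resource never runs out. A narrow DAG need not be tame, but two operators suffice to evaluate it.

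**Lemma IV.2.** *If a narrow family of DAGs and its sets $C(v)$ are definable, then so is $\operatorname{val}$.*

*Proof.* Let $M$ be the polynomial bound from the definition of narrowness, and fix a node $s$ as a parameter. All paths have length at most $\log M$. The reciprocals of the products $\prod2\deg^+(v_i)$, summed over the paths of length $\ell$ that start in $s$, add up to at most $2^{-\ell}$. So at most $2M$ paths start in $s$.

For sequences $\bar e=(e_1,\dots,e_\ell)$ of natural numbers, define sets $A(\bar e)$ as follows. For the empty sequence, the set is $\{s\}$. The set $A(\bar e e)$ consists of the nodes whose number of in-neighbours in $A(\bar e)$ lies in $[2^e,2^{e+1})$.

By induction, every node in $A(\bar e)$ is the end of at least $2^{e_1+\dots+e_\ell}$ paths of length $\ell$ from $s$. Hence $A(\bar e)$ is empty unless $\ell\le\log M$ and $\sum_ie_i\le\log2M$. We consider only such sequences. Each is encoded by the polynomially bounded binary number $10^{e_1}1\cdots0^{e_\ell}1$, which can be decoded by (L2).

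We first define the sets $A(\bar e)$. Take the nodes $(v,\bar e,i)$ with $0\le i\le|\bar e|$, and an edge $(v,\bar e,i)\to(u,\bar e,i-1)$ for every edge $u\to v$ of the given DAG. For $i\ge1$, the set attached to $(v,\bar e,i)$ is $[2^{e_i},2^{e_i+1})$. For $i=0$, it is $\{0\}$ if $v=s$ and empty otherwise. Then $(v,\bar e,i)$ has value $1$ exactly if $v\in A(e_1,\dots,e_i)$. The in-degree of $(u,\bar e,i-1)$ is $\deg^+(u)$, so this DAG is tame.

Next, take the nodes $(v,\bar e)$ with $v\in A(\bar e)$, attach $C(v)$ to them, and add an edge $(u,\bar e)\to(v,\bar ee)$ whenever $u\to v$. Every out-neighbour of $u$ occurs with exactly one $e$, so $(v,\bar e)$ has value $\operatorname{val}(v)$. The in-degree of $(v,\bar ee)$ is less than $2^{e+1}$. Along a path, the relevant product is therefore at most $4^{\log M}\cdot2M$, and this DAG is tame as well. Its node for $s$ and the empty sequence gives $\operatorname{val}(s)$. ∎

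Order the isomorphism types of rooted trees with labels from a fixed finite ordered set in the manner of Lindell [17]. Compare first the labels of the roots, then their out-degrees, and then, lexicographically, the sorted lists of subtrees. For nodes $u,v$ of a labelled DAG, write $u\preceq v$ if the tree unfolding at $u$ is at most the one at $v$.

**Lemma IV.3.** *On a definable narrow family of labelled DAGs, $\preceq$ is definable.*

*Proof.* If $u$ and $v$ differ in label or out-degree, or are both leaves, we compare them directly. Otherwise, let $e$ be their common out-degree and $W$ the set of all their out-neighbours. For $x\in W$, let $a(x)$ and $b(x)$ count the out-neighbours $y\preceq x$ of $u$ and of $v$, respectively. Then $u\preceq v$ if and only if, for every $x\in W$ with $a(x)<b(x)$, there is an $x'\in W$ with $x\not\preceq x'$ and $a(x')>b(x')$.

To compare $a(x)$ with $b(x)$, we compare $a(x)+(e-b(x))$ with $e$. This is a single counting gate with $2e$ inputs, each a copy or a negation of a comparison $y\preceq x$. So $u\preceq v$ is computed from the comparisons within $W$ by a circuit of constant depth and fan-in at most $2e$. Its gates can be named by tuples of nodes and a tag.

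Join these circuits for all pairs. A path in the result passes through comparisons of pairs $(u_0,v_0),\dots,(u_\ell,v_\ell)$, where $u_i,v_i$ have a common out-degree $e_i$ for $i<\ell$. Going backwards, we can choose $w_i\in\{u_i,v_i\}$ such that $w_0,\dots,w_\ell$ is a path in the given DAG. Hence $\prod_{i<\ell}2e_i$ is polynomially bounded. The joint circuit is therefore narrow, and Lemma IV.2 applies. ∎

We can now prove the canonisation theorem.

*Proof of Theorem I.2.* By Lemmas III.4, IV.1 and IV.3, the relation $\preceq$ on $\mathcal D(G)$ is definable. Assign to every node the number of strictly smaller nodes, its *rank*. On the ranks, define the labels, the root, and the number of out-neighbours of each rank that a node of a given rank has. This is an ordered structure over the number sort, and it determines the unfolding of the root.

By (L2), it remains to compute a copy of $G$ from this structure in logarithmic space. By narrowness, a path from the root is described by $O(\log n)$ bits, so we can output the unfolding. Keep only the first child of each choice node, and contract the auxiliary nodes.

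The resulting tree describes one way of splitting $G$ recursively. Every vertex is removed at exactly one bag node, so the vertices correspond to the pairs of a bag node and a position in its tuple $\bar b$. Number these pairs lexicographically.

The ends of an edge never lie in different subregions of a split. Thus the edge is recorded in the label of the bag node at which its later end is removed. The other end is either removed at the same node or occurs in $\bar s$. In the second case, we find it by following the position sets $I$ towards the root. All of this takes logarithmic space. ∎

## V. The Ring Graphs

Let $D\ge5$ be a prime, and let $\Delta$ be the dihedral group of the maps $a\mapsto\pm a+b$ on $\mathbb Z_D$. We define connected plane graphs $P_0,P_1,\dots$. Each has $D$ distinct vertices called *ports*, which are indexed by $\mathbb Z_D$ and lie on the outer face in this cyclic order. The action of $\Delta$ on the ports extends to an action by automorphisms.

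The graph $P_0$ is a cycle of length $D$ in which every vertex is a port. For $P_{j+1}$, arrange copies $Q_i$ of $P_j$, for $i\in\mathbb Z_{D^2}$, in a ring. Join $Q_i$ to $Q_{i+1}$ by $(D-1)/2$ edges if the remainder of $i$ modulo $D$ is even, and by $(D+1)/2$ edges if it is odd. These edges end in pairwise distinct ports and do not cross.

They use all ports of $Q_i$ unless $D$ divides $i$. In that case one port is left, and we place it on the outside of the ring. In cyclic order, the ports of $Q_i$ are thus:

- the unused port, if there is one;
- the ports joined to $Q_{i+1}$, from the outside inwards;
- the ports joined to $Q_{i-1}$, from the inside outwards.

The unused port of $Q_{aD}$ becomes port $a$ of $P_{j+1}$.

The maps $i\mapsto\pm i+bD$ preserve this description. Each of them sends the ports of $Q_i$ to those of $Q_{\pm i+bD}$ by an element of $\Delta$, which we extend to the whole copy. This defines the action of $\Delta$ on $P_{j+1}$.

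For $d\ge1$, the graph $G=G(D,d)$ consists of two copies of $P_d$ and, for each $a$, an edge $e_a$ between their ports $a$. It is cubic and planar, and it has order $n=2D^{2d+1}$. Write $V:=V(G)$.

The copies of $P_j$ in $G$ are the *$j$-patches*. Edges between distinct $j$-patches are *$j$-legs*. Every port of a $j$-patch lies on exactly one $j$-leg. A map between two copies of $P_j$ is *admissible* if it is given by an element of $\Delta$. Admissible maps restrict to admissible maps between smaller patches, and any port can be mapped to any other by an admissible map.

Let $G_j$ be the simple graph obtained by contracting the $j$-patches. Let $\operatorname{dist}_j(x,y)$ be the distance in $G_j$ between the patches of $x$ and $y$. We write $N_j(\bar a,r)$ for the set of vertices within $\operatorname{dist}_j$-distance $r$ of an entry of $\bar a$.

Two vertices are *$j$-close* if $\operatorname{dist}_j(x,y)\le1$. Tuples or sets are $j$-close if some of their elements are. Clearly, $j$-close vertices are $(j+1)$-close. For $j<d$, the graph $G_j$ has maximum degree at most $3$ and at least $2D^2$ vertices, and every $(j+1)$-patch forms a cycle of odd length $D^2$ in it.

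**Lemma V.1.** *Let $j<d$.*

1. *If $\operatorname{dist}_j(x,y)<D$, then $x$ and $y$ are $(j+1)$-close.*
2. *A ball $N_j(x,r)$ with $r<D/2$ meets at most one $(j+1)$-leg. So it lies in one $(j+1)$-patch, or in the two $(j+1)$-patches at this leg.*

*Proof.* Every $j$-patch meets at most one $(j+1)$-leg. Within a ring, the $j$-patches that meet such legs are at distance at least $D$ from each other. So a path of length less than $D$ in $G_j$ cannot connect two different $(j+1)$-legs. ∎

We mostly use the first item as a *chain rule*: a chain of fewer than $D$ steps between $j$-close vertices has $(j+1)$-close ends.

**Lemma V.2.** *Let $m\le D/5$ and $t+m\le d$, and delete at most $m$ of the $t$-patches from $G$. Call a patch* intact *if it contains no deleted vertex. Then all intact $(t+m)$-patches lie in one component.*

*Proof.* Call a $(t+i)$-patch *good* if it contains at most $i$ deleted $t$-patches. By induction on $i$, we give each good patch a connected *core* of undeleted vertices that misses at most $m$ of its ports. An intact patch will be its own core, which settles $i=0$.

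For $i\ge1$, all but at most one of the patches on the ring of a good $(t+i)$-patch are good. The cores of two consecutive good ones are adjacent, since these patches are joined by more than $2m$ edges. So the union of these cores is connected, and we take it as the core. It contains every intact patch of the ring and hence misses at most $m$ ports.

For $i\ge m$, all $(t+i)$-patches are good. So the cores of the two $d$-patches contain all intact $(t+m)$-patches, and they are adjacent. ∎

A *$j$-isomorphism* is an isomorphism between subgraphs induced by unions of $j$-patches that maps each $j$-patch admissibly onto a $j$-patch. For $i\le j$, it restricts to $i$-isomorphisms and preserves $i$-closeness. We write $\bar a\equiv_{j,r}\bar b$ if some $j$-isomorphism from $N_j(\bar a,r)$ onto $N_j(\bar b,r)$ maps $\bar a$ to $\bar b$. We abbreviate $\equiv_{j,0}$ to $\equiv_j$.

The *$j$-clusters* of a tuple are the connected components of the $j$-closeness relation on its entries. For a set $T$ of positions, $\bar a_T$ is the corresponding subtuple, and $\bar a[T\mapsto\bar z]$ results from replacing it by $\bar z$. The third item below is the usual bijection argument for Hanf-locality [16].

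**Lemma V.3.** *The following hold for $j<d$.*

1. *Let $\bar a\equiv_j\bar a'$ and $\bar b\equiv_j\bar b'$. If $\bar a$ is not $j$-close to $\bar b$ and $\bar a'$ is not $j$-close to $\bar b'$, then $\bar a\bar b\equiv_j\bar a'\bar b'$.*
2. *If $\bar a\equiv_{j+1}\bar b$, then $\bar a\equiv_{j,r}\bar b$ for all $r\le D/4$.*
3. *If $\bar a\equiv_{j,3r+1}\bar b$, there is a permutation $g$ of $V$ with $\bar ax\equiv_{j,r}\bar b\,g(x)$ for all $x$.*
4. *If $j+2\le d$ and $|\bar a|\le D/4$, then every $(j+2)$-patch contains a tuple $\bar z\equiv_j\bar a$.*

*Proof.* For 1, take the union of the two isomorphisms.

For 2, let $\iota$ be the given $(j+1)$-isomorphism. It matches the $(j+1)$-legs that leave its domain with those that leave its image. At the far end of each such leg, take the arc of the ring that consists of the $j$-patches within distance $r$ of that end. These arcs are pairwise disjoint and non-adjacent, and they meet no other $(j+1)$-leg. Extend $\iota$ to each arc by an admissible map that sends the end of the leg to the end of the matching leg. The result is a $j$-isomorphism between supersets of the two balls, and so it maps one ball onto the other.

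For 3, let $g$ agree with the given isomorphism on $N_j(\bar a,2r+1)$. There it preserves the $\equiv_{j,r}$-classes of single vertices. So it extends to a permutation of $V$ that preserves these classes. For every remaining $x$, the balls $N_j(x,r)$ and $N_j(\bar a,r)$ are disjoint and non-adjacent, as are $N_j(g(x),r)$ and $N_j(\bar b,r)$. Hence the two isomorphisms can be combined.

For 4, reserve two consecutive $(j+1)$-patches on the ring for each $j$-cluster of $\bar a$, with gaps between these pairs. By Lemma V.1(2), a cluster lies in one $(j+1)$-patch or extends across a single leg. Copy it by admissible maps, sending this leg to a leg between the two reserved patches. ∎

Consider a relation or function whose arguments are vertices and possibly other data, such as numbers. It is *$j$-invariant* if, with the other data fixed, it depends only on the $\equiv_j$-class of the tuple of all vertex arguments. By items 2 and 3, quantifying, counting or summing over $m$ vertex arguments turns a $j$-invariant relation or function into a $(j+m)$-invariant one, provided that $j+m\le d$. We use this freely.

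## VI. From $\mathsf{LREC}_=$ to Local Types

We show that every formula is $j$-invariant for some $j$ that does not depend on $d$. We first treat undirected reachability and then reduce the recursion operator to it.

### A. Connectivity

A *$k$-system* is an undirected graph whose nodes are the pairs $(\sigma,\bar a)$, where $\sigma$ ranges over an arbitrary finite set and $\bar a$ ranges over $V^{k(\sigma)}$ for some $k(\sigma)\le k$. The entries of $\bar a$ are the *pebbles* of the node. The system is $j$-invariant if its adjacency relation is.

**Theorem VI.1.** *For every $k$, there is a number $f(k)$ with the following property. If $D$ is sufficiently large in terms of $k$ and $j+f(k)\le d$, then connectivity in every $j$-invariant $k$-system is $(j+f(k))$-invariant.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, put
$$s_{k+1}:=j+1,\qquad s_i:=s_{i+1}+9k\ \ (1\le i\le k),\qquad J:=s_1.$$
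Our choice of $f(k)$ will ensure $J<d$.

Call a node $(\sigma,\bar a)$ *loose* if there is a non-empty set $T$ of positions such that $(\sigma,\bar b)$ and $(\sigma,\bar b^*)$ are connected whenever $\bar b\equiv_{J+1}\bar a\equiv_{J+1}\bar b^*$ and $\bar b,\bar b^*$ agree outside $T$. This depends only on $\sigma$ and the $\equiv_{J+1}$-class of $\bar a$.

**Claim 1.** *If two adjacent nodes are not loose, every pebble of either is $(j+1)$-close to a pebble of the other.*

*Proof.* Let $(\sigma,\bar a)$ and $(\tau,\bar c)$ be adjacent, and suppose that an entry $x$ of $\bar a$ is not $(j+1)$-close to $\bar c$. By the chain rule, the $j$-cluster of $x$ in $\bar a\bar c$ contains no entry of $\bar c$. Let $T$ be its set of positions in $\bar a$.

Take $\bar b,\bar b^*$ as in the definition of looseness. Since $J+1\ge j+k$, there are $\bar u,\bar u^*$ with $\bar b\bar u\equiv_j\bar a\bar c\equiv_j\bar b^*\bar u^*$. By Lemma V.3(4), there is a $\bar z\equiv_j\bar a_T$ that is not $j$-close to any of $\bar b,\bar u,\bar b^*,\bar u^*$. By Lemma V.3(1), the nodes
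$$(\sigma,\bar b),\ (\tau,\bar u),\ (\sigma,\bar b[T\mapsto\bar z]),\ (\tau,\bar u^*),\ (\sigma,\bar b^*)$$
form a walk. So $(\sigma,\bar a)$ is loose. ∎

**Claim 2.** *On a path without loose nodes, every pebble is $J$-close to a pebble of the first node.*

*Proof.* We think of the positions on the path as times. By Claim 1, we may assume that all its nodes have pebbles.

*Step 1: Finding an isolated group.* Let $i$ be maximal such that some node on the path has $i$ pebbles $x_1,\dots,x_i$ that are pairwise not $s_i$-close. Let $(\sigma,\bar a)$ be this node, and put $s:=s_{i+1}$. By maximality, no node on the path has $i+1$ pebbles that are pairwise not $s$-close. In particular, every entry of $\bar a$ is $s$-close to some $x_h$.

Consider the maximal time interval around $(\sigma,\bar a)$ during which every pebble is $(s+2)$-close to some $x_h$. Extend it by one step at either end where possible. During the extended interval, every pebble is $(s+3)$-close to some $x_h$. By the chain rule, $h$ is unique, and we say that the pebble belongs to *group $h$*. Pebbles of different groups are not $s$-close, even at different times.

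By Claim 1, every pebble is $s$-close to a pebble of its own group at each neighbouring time in the extended interval. So no group is ever empty. By the maximality of $i$, the pebbles of one group at one time are then pairwise $s$-close.

If the unextended interval is the whole path, every pebble is $(s+3)$-close to a pebble of the first node, and we are done. Otherwise, after reversing time and renumbering if necessary, there is a subpath that starts in $(\sigma,\bar a)$, stays within the extended interval, and ends with a pebble of group $1$ that is not $(s+2)$-close to $x_1$. This pebble has $\operatorname{dist}_{s+1}$-distance at least $D$ from $x_1$. Let $T$ be the set of positions of group $1$ in $\bar a$. We show that $(\sigma,\bar a)$ is loose, which is a contradiction.

*Step 2: Lifting the group to a tree.* Take the rooted $D$-regular tree, truncated at depth $6$. Let $\mathcal U$ be the graph with a copy of $P_{s+1}$ for every node of this tree and a leg between two ports for every edge, no port being used twice. A *projection* is a map $\pi\colon\mathcal U\to G$ that sends copies admissibly onto $(s+1)$-patches and legs to legs.

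A partial projection on a subtree can always be extended, one leg at a time. By Lemma V.1(2), which holds in $\mathcal U$ as well, a projection maps each $\operatorname{dist}_s$-ball of radius $2$ centred at depth at most $5$ onto the corresponding ball of $G$ by an $s$-isomorphism.

Fix a projection $\pi_0$ that sends the root copy $U_0$ onto the patch of $x_1$. The pebbles of group $1$ at two consecutive times lie in the ball of radius $2$ around any pebble of the earlier time. So we can lift the motion of group $1$ to $\mathcal U$ step by step, starting with $x_1$ in $U_0$. We stop when a lifted pebble first enters a copy $U_6$ of depth $6$. This happens before the subpath is exhausted, since all of $\pi_0(\mathcal U)$ is within $\operatorname{dist}_{s+1}$-distance $6$ of $x_1$. Discard the rest of the subpath, and let $U_0,U_1,\dots,U_6$ be the path in the tree.

At two consecutive times, the lifted group lies within two adjacent copies. List, in order of time, the copies that contain the entire lifted group. Successive entries of this list are equal or adjacent. The first is $U_0$ or a neighbour of it, and the last is $U_6$ or a neighbour of it. Hence:

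> (∗) For each of $U_1,\dots,U_4$, there is a time at which it contains the entire lifted group.

*Step 3: Moving the group.* Delete from $G$ all $(s+4)$-patches that are $(s+4)$-close to one of $x_2,\dots,x_i$. There are at most $4k$ of them. Call a projection *safe* if it maps some copy to an undeleted part of $G$. Any two vertices in the image of a projection are $(s+2)$-close. By the chain rule, the image of a safe projection is therefore not $s$-close to any pebble of the groups $2,\dots,i$.

For a safe $\pi$, replace group $1$ at every time by the image under $\pi$ of its lift, and leave everything else unchanged. By Lemma V.3(1), this preserves the $\equiv_s$-class of the pebbles of any two consecutive nodes. Since $s\ge j$, the result is again a walk in the system. Let $[\pi]$ be the component that contains it. By (∗), safe projections that agree on one of $U_1,\dots,U_4$ have the same $[\pi]$.

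Suppose that $\pi(U_2)$ is undeleted. Let $\delta$ be the reflection of $U_2$ that fixes the port leading to $U_1$. There is a safe projection that equals $\pi$ on $U_1$ and $\pi\circ\delta$ on $U_2$. So $[\pi]$, which depends only on the restriction of $\pi$ to $U_2$, is unchanged when this restriction is composed with $\delta$. The same holds for the reflection that fixes the port leading to $U_3$. As $D$ is prime, these two reflections generate $\Delta$.

Thus $[\pi]=F(\pi(U_2))$ for a function $F$ on the undeleted $(s+1)$-patches. In the same way, $[\pi]=F'(\pi(U_3))$ whenever $\pi(U_3)$ is undeleted. Any two adjacent $(s+1)$-patches $P,P'$ are the images of $U_2,U_3$ under some projection. If both are undeleted, it follows that $F(P)=F'(P')$.

By Lemma V.2, all intact $(s+4k+4)$-patches lie in one component of the remaining graph. The $(s+1)$-patches in this component form a connected subgraph of $G_{s+1}$ that contains an odd cycle. So $F$ is constant on them.

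The $(s+4k+4)$-patch that contains $\pi_0(U_2)$ is intact. Otherwise, $x_1$ would be $(s+4k+5)$-close to another $x_h$, although $s+4k+5\le s_i$. Also, every $J$-patch that is not $J$-close to $\bar a$ is intact. Writing $\tilde a$ for the lift of $\bar a_T$, we obtain:

> (∗∗) If $\pi(U_2)$ is not $J$-close to $\bar a$, then $(\sigma,\bar a)$ is connected to $(\sigma,\bar a[T\mapsto\pi(\tilde a)])$.

*Step 4: Looseness.* Let $\bar b\equiv_{J+1}\bar a$. By Lemma V.3(2), there is a $J$-isomorphism $\iota$ from $N_J(\bar a,1)$ onto $N_J(\bar b,1)$ that sends $\bar a$ to $\bar b$. Its domain contains all pebbles of our subpath and the image of $\pi_0$. So Step 3 applies to the image of the subpath under $\iota$, with the same lift and with the projection $\iota\circ\pi_0$. Hence (∗∗) holds for $\bar b$, with the same $\tilde a$.

If $\bar b^*$ is a second such tuple that agrees with $\bar b$ outside $T$, choose $\pi$ so that $\pi(U_2)$ is $J$-close to neither. Then $(\sigma,\bar b)$ and $(\sigma,\bar b^*)$ are connected to the same node. Thus $(\sigma,\bar a)$ is loose. ∎

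We now use the loose nodes to save a pebble. Write $Q(c,c')$ if some path from the node $c$ to the node $c'$ has all its pebbles $J$-close to pebbles of $c$. By Lemma V.3(2), the relation $Q$ is $(J+1)$-invariant. Let $Q'$ be obtained from $Q$ by allowing one additional edge at either end. It is $(J+1+2k)$-invariant. By Claim 2, it holds between the ends of every path whose inner nodes are not loose.

Consider any $\sigma$, any $\equiv_{J+1}$-class $\kappa$ and any $T$ that together witness looseness. For a tuple $\bar z$, let the *blob* $((\sigma,\kappa,T),\bar z)$ be the set of nodes $(\sigma,\bar b)$ such that $\bar b\in\kappa$ and $\bar b$ equals $\bar z$ outside $T$. All members of a blob are connected, and every loose node lies in a blob.

Make two blobs adjacent if they have members related by $Q'$ in either direction. This is a $(J+1+4k)$-invariant $(k-1)$-system, so the induction hypothesis applies to it.

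Finally, cut a path in the original system at its loose nodes. We see that $c$ and $c'$ are connected if and only if $Q'(c,c')$ holds, or there are members $e,e'$ of connected blobs with $Q'(c,e)$ and $Q'(e',c')$. This condition is $(J+1+6k+f(k-1))$-invariant. So we can take $f(k):=f(k-1)+9k^2+6k+2$. ∎

### B. Recursion

**Theorem VI.2.** *For every $\mathsf{LREC}_=$-formula $\varphi$ over graphs, there is a $j$ such that, for every $d>j$ and all sufficiently large primes $D$, the formula $\varphi$ is $j$-invariant in $G(D,d)$.*

*Proof.* We use induction on $\varphi$, treating the values of number variables as additional data. Atomic formulae are $0$-invariant. Connectives and quantifiers over numbers do not change $j$. Quantifying or counting over $m$ domain variables increases it by $m$.

So let $\varphi=[\mathsf{lrec}_{\bar u,\bar v,\bar p}\ \varphi_=,\varphi_E,\varphi_C](\bar w,\bar r)$, and fix the values of its number parameters. A *point* consists of a value of $\bar u$ together with values of the domain parameters. Only points with equal parameters are related by $\varphi_=$ or $\varphi_E$.

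Adding a dummy parameter if necessary, we may assume that a point has $k\ge1$ vertex entries. We denote it by the tuple of these entries. Its number entries are left unchanged by all maps and replacements below, and an equivalence between points includes equality of these entries.

By Theorem VI.1, the relation $\sim$ is invariant at a level that depends only on $\varphi$. So are the following, viewed as relations or functions on representatives:

- the edge relation between classes, and the sets $C(\alpha)$;
- the size of a class;
- the in-degree of a class, which is the sum of $1/|[\bar a]|$ over all $\bar a$ whose class has an edge to it.

Let $\operatorname{Anc}_i(\bar a,\bar b)$ say that there is a walk of length $i$ from $[\bar a]$ to $[\bar b]$ in which every edge enters a class of in-degree $1$. Given $i$ and $\bar b$, this determines $[\bar a]$.

To express it by connectivity, take the pairs $(i,\bar b)$ as nodes, with $i\ge0$ bounded by the largest possible resource. Join $(i,\bar b)$ to $(i,\bar b')$ if $\bar b\sim\bar b'$. Join it to $(i-1,\bar a)$ if $[\bar a]$ is the unique in-neighbour of $[\bar b]$. Modulo $\sim$, every node has at most one neighbour in the layer beneath it. So $\operatorname{Anc}_i(\bar a,\bar b)$ holds exactly if $(i,\bar b)$ is connected to $(0,\bar a)$.

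By Theorem VI.1 again, there is a $t$, depending only on $\varphi$, such that all these relations and functions are $t$-invariant. We prove that $j:=t+4$ works. From here on, distances and balls $N(\cdot,\cdot)$ refer to $\operatorname{dist}_{t+3}$.

**Claim 1.** *Let $R$ be a $t$-invariant relation on points. Suppose that, for some $\bar b$, the points $\bar a$ with $R(\bar a,\bar b)$ lie in fewer than $D$ classes. Then each of these classes has a representative in $N(\bar b,1)$.*

*Proof.* Let $R(\bar a,\bar b)$. Let $T$ consist of the positions of $\bar a$ whose $t$-cluster in $\bar a\bar b$ contains no entry of $\bar b$. The other entries of $\bar a$ lie in $N(\bar b,1)$.

Choose $D$ pairwise non-adjacent $(t+2)$-patches that are not $(t+2)$-close to $\bar a\bar b$, and in each a tuple $\bar z_h\equiv_t\bar a_T$. Then $R(\bar a[T\mapsto\bar z_h],\bar b)$ holds for all $h$. So two of these points, say those for $h=1,2$, are equivalent.

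Now choose $\bar z\equiv_t\bar a_T$ inside the $(t+3)$-patch of an entry of $\bar b$ and not $t$-close to $\bar a$. By Lemma V.3(1), the pair of points $\bar a,\ \bar a[T\mapsto\bar z]$ is $\equiv_t$-equivalent to the pair $\bar a[T\mapsto\bar z_1],\ \bar a[T\mapsto\bar z_2]$. Hence $\bar a[T\mapsto\bar z]\sim\bar a$. ∎

**Claim 2.** *If a class $\alpha$ has no representative in $N(\bar b,\rho)$, then there is a vertex $x\notin N(\bar b,\rho)$ such that every representative of $\alpha$ has an entry within distance $1$ of $x$.*

*Proof.* Choose $\bar a\in\alpha$ with as few entries outside $N(\bar b,\rho)$ as possible, and let $x$ be one of them. Suppose that some $\bar a'\in\alpha$ has no entry within distance $1$ of $x$. Then the $t$-cluster of $x$ in $\bar a\bar a'$ contains no entry of $\bar a'$. Let $T$ be its set of positions in $\bar a$.

Choose $\bar z\equiv_t\bar a_T$ inside the $(t+3)$-patch of an entry of $\bar b$ and not $t$-close to $\bar a\bar a'$. By invariance, $\bar a[T\mapsto\bar z]\sim\bar a'$. This contradicts the choice of $\bar a$. ∎

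A *run* is a sequence $(\alpha_0,\ell_0),(\alpha_1,\ell_1),\dots$ with $\alpha_i\to\alpha_{i+1}$ and $\ell_{i+1}=\lfloor(\ell_i-1)/\deg^-(\alpha_{i+1})\rfloor$ in which all resources are positive. We only need runs with $\ell_0<(n+1)^{|\bar r|}\le D^e$, where $e:=(2d+2)|\bar r|$.

The in-degrees of $\alpha_1,\alpha_2,\dots$ multiply to at most $D^e$. So at most $e$ steps of a run enter a class of in-degree at least $D$. We call these steps *expensive*. Likewise, at most $e\log D$ steps enter a class of in-degree at least $2$.

A part of a run without expensive steps therefore consists of at most $B:=\lceil2e\log D\rceil+1$ pieces. Each piece is a single step, or a sequence of steps into classes of in-degree $1$. Apply Claim 1 to these pieces from the last to the first, with the edge relation or $\operatorname{Anc}_i$ as $R$. This gives:

> (†) If a part of a run leads from $\alpha$ to $[\bar b]$ without expensive steps, then $\alpha$ has a representative in $N(\bar b,B)$.

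Put $\rho:=3B+3$. Define the *height* of $(\bar a,\ell)$ as the largest $h$ for which there are a run from $([\bar a],\ell)$ and points $\bar a=\bar a_0,\bar a_1,\dots,\bar a_h$ with the following two properties. Their classes occur on the run in this order, and $[\bar a_g]$ has no representative in $N(\bar a_{g-1},\rho)$ for $1\le g\le h$.

**Claim 3.** *Every height is less than $H:=(k+1)(e+1)$.*

*Proof.* It suffices to show that there is an expensive step between $\bar a_g$ and $\bar a_{g+k+1}$ for each $g$. To simplify notation, let $g=0$, and suppose there is none.

For $1\le i\le k+1$, Claim 2 gives a vertex $x_i\notin N(\bar a_{i-1},\rho)$ that is within distance $1$ of every representative of $[\bar a_i]$. By (†), we have $x_i\in N(\bar a_{i'},B+1)$ for all $i\le i'\le k+1$. For $i<i'$, the distance between $x_i$ and $x_{i'}$ thus exceeds $\rho-(B+1)=2(B+1)$. But all $k+1$ vertices $x_i$ lie within distance $B+1$ of the $k$ entries of $\bar a_{k+1}$, a contradiction. ∎

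Let $r_{-1}:=\rho$ and $r_h:=\rho+4^kr_{h-1}$ for $h\ge0$.

**Claim 4.** *Let $\bar a\equiv_{t+3,r_h}\bar a'$, and let $(\bar a,\ell)$ and $(\bar a',\ell)$ have height at most $h$. Then $([\bar a],\ell)\in X$ if and only if $([\bar a'],\ell)\in X$.*

*Proof.* We use induction on $h$. Let $\iota$ be the given isomorphism, $W:=N(\bar a,\rho)$ and $W':=\iota(W)$. Consider a point $\bar b$ in $W$ and a resource $\ell'$ such that runs lead from $([\bar a],\ell)$ to $([\bar b],\ell')$ and from $([\bar a'],\ell)$ to $([\iota\bar b],\ell')$. By an inner induction on $\ell'$, we show that these two pairs are both in $X$ or both outside. The claim is the case $\bar b=\bar a$, $\ell'=\ell$.

The sets $C([\bar b])$ and $C([\iota\bar b])$ are equal. So it suffices to show that equally many out-neighbours, with their reduced resources, belong to $X$ on both sides. Out-neighbours whose reduced resource is $0$ never do.

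The map $\iota$ induces a bijection between the out-neighbours of $[\bar b]$ that have a representative in $W$ and those of $[\iota\bar b]$ that have a representative in $W'$. It preserves in-degrees, and the inner induction hypothesis applies to corresponding classes.

For the other out-neighbours, note that $\bar a\bar b\equiv_{t+3,\,r_h-\rho}\bar a'\iota(\bar b)$. Applying Lemma V.3(3) $k$ times gives a permutation $\bar c\mapsto\bar c'$ of the points with
$$\bar a\bar b\bar c\equiv_{t+3,\,r_{h-1}}\bar a'\iota(\bar b)\bar c'.$$
Thus $[\bar b]\to[\bar c]$ holds exactly if $[\iota\bar b]\to[\bar c']$, and the classes $[\bar c]$ and $[\bar c']$ have the same size and in-degree. As $r_{h-1}\ge\rho$, the class $[\bar c]$ has a representative in $W$ exactly if $[\bar c']$ has one in $W'$.

Suppose that they are out-neighbours without such representatives and that their reduced resource $\ell''$ is positive. Then $h\ge1$, and $(\bar c,\ell'')$ and $(\bar c',\ell'')$ have height at most $h-1$. By the outer induction hypothesis, $([\bar c],\ell'')\in X$ exactly if $([\bar c'],\ell'')\in X$. Summing the reciprocals of the class sizes shows that the two counts agree. ∎

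For fixed $\varphi$ and $d$, the number $H$ is constant and $r_H=O(\log D)$. Hence $r_H\le D/4$ for all sufficiently large $D$. By Lemma V.3(2), the relation $\equiv_{t+4}$ then implies $\equiv_{t+3,r_H}$. Claims 3 and 4 show that $\varphi$ is $(t+4)$-invariant. ∎

## VII. Planar Graphs

We now apply Theorem VI.2 to two pairs of tuples in $G=G(D,d)$.

*Proof of Theorem I.3.* For $a\in\{1,2\}$, let $H_a$ be obtained from $G$ by subdividing the edges $e_0$ and $e_a$ once each. Let $H_a^+$ be obtained from $H_a$ by joining the two new vertices. Both graphs $H_a$ are planar of maximum degree $3$, and both graphs $H_a^+$ are cubic.

The edges $e_0$ and $e_1$ lie on a common face of $G$, so $H_1^+$ is planar. The graph $G_{d-1}$ is a subdivision of the prism over a cycle of length $D$. This prism is $3$-connected and so has a unique plane embedding, in which the rungs $e_0$ and $e_2$ share no face. Hence $H_2^+$ has a non-planar minor.

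Let $\bar x_a$ list the ends of $e_0$ and $e_a$, each time starting in the first copy of $P_d$. Rotating both copies of $P_d$ maps $e_1$ to $e_2$. For $j<d$, neither of these edges is $j$-close to $e_0$. So $\bar x_1\equiv_j\bar x_2$ by Lemma V.3(1).

The graphs $H_a$ and $H_a^+$ are defined in $G$ by fixed transductions with parameters $\bar x_a$. By (L3) and Theorem VI.2, for every sentence there are therefore $d$ and $D$ such that it distinguishes neither $H_1^+$ from $H_2^+$ nor $H_1$ from $H_2$. This proves item 1.

For item 2, consider the property of having exactly two vertices of degree $2$ and remaining planar when they are joined. It is decidable in logarithmic space [1], [20], and it separates $H_1$ from $H_2$.

For item 3, suppose that a formula $\varphi(x,y,p)$ expresses that $x$ and $y$ have distance at most $p$. Choose $j$, $d$ and $D$ by Theorem VI.2. Fix a vertex $x$ and a port $y'$ of a $j$-patch with $\operatorname{dist}_j(x,y')\ge3$. A shortest path from $x$ to $y'$ enters a $j$-patch at $\operatorname{dist}_j$-distance $2$ from $x$ through some port $y$. Then $y$ is strictly nearer to $x$ than $y'$ is. However, $xy\equiv_jxy'$ by Lemma V.3(1), a contradiction.

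For item 4, consider the acyclic directed graph on $V\times[0,n]$ with an edge from $(u,i)$ to $(v,i+1)$ whenever $u$ and $v$ are equal or adjacent. It is defined by a transduction, and $(y,p)$ is reachable from $(x,0)$ exactly if $x$ and $y$ have distance at most $p$. By (L3), a formula for reachability would contradict item 3. ∎

The classification follows.

*Proof of Theorem I.1.* If $\mathcal C$ has bounded treewidth, apply Theorem I.2 together with (L1) and (L2). Otherwise, by (G3), every planar graph is a minor of a member of $\mathcal C$. A minor of maximum degree at most $3$ is a topological minor. So $\mathcal C$ contains all planar graphs of maximum degree at most $3$, and Theorem I.3(2) applies. ∎

## VIII. Conclusion

Among the minor-closed graph classes, bounded treewidth is exactly the condition under which $\mathsf{LREC}_=$ captures $\mathsf{LOGSPACE}$. On planar graphs, the logic is weaker than logarithmic space and also weaker than counting logic of logarithmic quantifier depth. Independently of the relation between $\mathsf{LOGSPACE}$ and its nondeterministic counterpart, it does not contain transitive closure logic.

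The lower bound locates the obstacle: the logic cannot carry an orientation through unboundedly many nested rings. A logspace algorithm can do so because it may choose a spanning tree arbitrarily. It would be interesting to find a natural operator that provides this power and yields a logic for $\mathsf{LOGSPACE}$ on planar graphs. A related question is whether adding a transitive closure operator to $\mathsf{LREC}_=$ captures nondeterministic logarithmic space on planar graphs.

## References

[1] E. Allender and M. Mahajan. The complexity of planarity testing. *Information and Computation* 189, 2004.

[2] S. van Bergerem, M. Grohe, S. Kiefer and L. Oeljeklaus. Simulating logspace-recursion with logarithmic quantifier depth. *LICS*, 2023. arXiv:2304.12948.

[3] P.-E. Caprace and T. De Medts. Simple locally compact groups acting on trees and their germs of automorphisms. *Transformation Groups* 16, 2011.

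[4] J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.

[5] S. A. Cook and C. W. Rackoff. Space lower bounds for maze threadability on restricted machines. *SIAM Journal on Computing* 9, 1980.

[6] S. Datta, N. Limaye, P. Nimbhorkar, T. Thierauf and F. Wagner. Planar graph isomorphism is in log-space. *CCC*, 2009.

[7] A. Dawar and F. Ferreira Santos. Separating LREC from LFP. *LICS*, 2022. arXiv:2107.05296.

[8] L. Egri, B. Larose and P. Tesson. Directed st-connectivity is not expressible in symmetric Datalog. *ICALP*, 2008.

[9] M. Elberfeld and P. Schweitzer. Canonizing graphs of bounded tree width in logspace. *ACM Transactions on Computation Theory* 9(3), 2017.

[10] K. Etessami and N. Immerman. Tree canonization and transitive closure. *Information and Computation* 157, 2000.

[11] M. Grohe. *Descriptive Complexity, Canonisation, and Definable Graph Structure Theory*. Cambridge University Press, 2017.

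[12] M. Grohe, B. Grußien, A. Hernich and B. Laubner. L-recursion and a new logic for logarithmic space. *Logical Methods in Computer Science* 9(1:11), 2013.

[13] M. Grohe and S. Kiefer. Logarithmic Weisfeiler–Leman identifies all planar graphs. *ICALP*, 2021.

[14] B. Grußien. Capturing logarithmic space and polynomial time on chordal claw-free graphs. *Logical Methods in Computer Science* 15(3), 2019.

[15] N. Immerman. Languages that capture complexity classes. *SIAM Journal on Computing* 16, 1987.

[16] L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.

[17] S. Lindell. A logspace algorithm for tree canonization. *STOC*, 1992.

[18] D. Lokshtanov, M. Pilipczuk, M. Pilipczuk and S. Saurabh. Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth. *SIAM Journal on Computing* 46, 2017.

[19] D. Marx. Parameterized graph separation problems. *Theoretical Computer Science* 351, 2006.

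[20] O. Reingold. Undirected connectivity in log-space. *Journal of the ACM* 55(4), 2008.

[21] N. Robertson and P. D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. *Journal of Algorithms* 7, 1986.

[22] N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *Journal of Combinatorial Theory, Series B* 41, 1986.
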